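\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\erf}{\operatorname{erf}}

\begin{document}

\title{A Short Proof of the Error Function Law for\\
Exponentially Small Non--Adiabatic Transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a family of two--level Hamiltonians, Hagedorn and Joye proved Berry's
prediction that the exponentially small transition between optimally
truncated adiabatic states is switched on by an error function. We give a
short, self--contained proof of their theorem. It uses the ordinary linear
perturbation series, whose truncation error is a single term. One
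inductive estimate determines that term at large order, and the prefactor
of the transition amplitude is read off from Euler's product for the sine.
\end{abstract}

\section{Introduction}\label{intro}

A quantum system with a slowly varying Hamiltonian is governed, on the slow
time scale, by
\begin{equation}\label{SE}
i\,\eps\,\frac{\partial\psi}{\partial t}\ =\ H(t)\,\psi ,
\end{equation}
where $\eps>0$ is small. Transitions between eigenvalues that are separated
by a gap have amplitudes of order $\eps$ at finite times. For suitable
analytic $H$, however, the amplitude that survives at $t=+\infty$ is
exponentially small. To watch this small amplitude build up, one must
replace the eigenvectors of $H(t)$ with much more accurate states.

We study this process for the Hamiltonians of Hagedorn and Joye \cite{HJ},
\begin{equation}\label{H}
H(t)\ =\ \frac{E}{2\sqrt{t^2+\delta^2}}
\begin{pmatrix}\delta&t\\ t&-\delta\end{pmatrix},
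\qquad E>0,\quad \delta>0 .
\end{equation}
We write $\Phi_1(t)$ and $\Phi_2(t)$ for smooth real unit eigenvectors with
eigenvalues $-E/2$ and $E/2$. Our purpose is to give a simple proof of the
following result.

\begin{thm}\label{main}
Let $\chi_1(\eps,t)$ and $\chi_2(\eps,t)$ be the optimal adiabatic states
(\ref{chi}), obtained by keeping the first $\lfloor E\delta/\eps\rfloor$
terms of the adiabatic perturbation series. Put
\[
\tau\ =\ \sqrt\eps\ e^{-E\delta/\eps},\qquad
S(t)\ =\ \frac12\left\{\erf\left(\sqrt{\frac{E}{2\delta\eps}}\ t\right)
+1\right\}.
\]
The following hold as $\eps\to0$, uniformly for $t\in\R$.

\medskip\noindent
1) The states $\chi_1$ and $\chi_2$ are orthogonal, and for $j=1,2$,
\[
i\eps\,\chi_j'-H\chi_j=O(\tau),\qquad
\|\chi_j\|=1+O(\tau),\qquad
\lim_{t\to\pm\infty}|\bra\Phi_j,\chi_j\ket|=1+O(\tau).
\]

\noindent
2) Equation (\ref{SE}) has exact solutions $\Psi_1$ and $\Psi_2$ with
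\begin{align*}
\Psi_1(\eps,t)\ &=\ \chi_1(\eps,t)\ -\ \sqrt2\,e^{-E\delta/\eps}\,S(t)\,
\chi_2(\eps,t)\ +\ O(\tau),\\
\Psi_2(\eps,t)\ &=\ \chi_2(\eps,t)\ +\ \sqrt2\,e^{-E\delta/\eps}\,S(t)\,
\chi_1(\eps,t)\ +\ O(\tau).
\end{align*}
\end{thm}

\noindent{\bf Remarks}\\
{\bf 1.} Here $\erf(x)=\frac2{\sqrt\pi}\int_0^xe^{-y^2}dy$, and inner
products are antilinear in the first entry.\\
{\bf 2.} Theorem 1.1 of \cite{HJ} has errors $O(\eps^\mu e^{-E\delta/\eps})$
with $0<\mu<1/2$. The statement above contains it and includes the
endpoint $\mu=1/2$.\\
{\bf 3.} The result has content because the $\chi_j$ come from perturbation
theory and are not manufactured from exact solutions. The states in
\cite{HJ} come from a rearrangement of the series we use. We show in
Section \ref{compare} that Theorem \ref{main} holds for those states too.
That section is not needed for the proof.\\
{\bf 4.} Letting $t\to+\infty$ gives the scattering amplitude
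$\sqrt2\,e^{-E\delta/\eps}(1+O(\sqrt\eps))$. This is a consequence of our
argument, not an input to it.

\bigskip
We now describe the earlier work on which this paper builds. Berry \cite{B}
truncated the linear perturbation series at its least term, observed that
its late terms are dominated by their highest order poles, and derived the
error function by formal arguments. Berry and Lim \cite{BL} obtained a sine
formula for the prefactor in the same spirit. Rigorous exponential bounds
by optimal truncation were proved in \cite{N,JP}, but they are too coarse
to resolve the transition.

The first proof of Berry's law is that of \cite{HJ}. Its authors report that
they could not control the standard expansions sharply enough, and they use
a Riccati ansatz instead. This makes the coefficients rational functions,
but the recurrence and the truncation error become nonlinear. The constant
$\sqrt2$ is then imported from the complex WKB analysis of \cite{J}.

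Betz and Teufel \cite{BT1} gave a second proof, which covers a larger
family, computes the constant, and reaches the error $O(\tau)$. They
construct approximate superadiabatic projections, diagonalize them,
transform the Hamiltonian, analyze a scalar recurrence for the new coupling,
and apply perturbation theory in the new basis. In \cite{BT2} they treat
generic analytic Hamiltonians by estimating a nonlinear recurrence in norms
that control all derivatives with factorial weights. See \cite{HJ2} for a
review.

We return to Berry's linear series. There are then no nonlinear terms, no
projections, and no transformed Hamiltonian. The apparent obstacle is that
the recurrence contains an integral, so the coefficients are not rational.
However, we need to compute only their leading poles. On a pole of order
$n$, the integral term is smaller than the derivative term by a factor of
order $n^{-2}$. This factor produces Euler's product, and its summability
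controls everything else. The series and the role of the leading poles are
Berry's. The norms are an $L^1$ version of those of \cite{BT2}, and the last
step is a Duhamel argument as in \cite{HJ}. Our contribution is the direct
estimate in Proposition \ref{late} and the shorter proof that it permits.
No result from these papers is used.

Section \ref{series} sets up the series, and Section \ref{recurrence}
determines its late terms. Section \ref{truncation} defines the optimal
states, and Section \ref{integrals} evaluates the integrals that produce the
error function. We prove Theorem \ref{main} in Section \ref{proof} and
transfer it to the states of \cite{HJ} in Section \ref{compare}.

\section{The Perturbation Series}\label{series}

Replacing $t$ by $\delta t$ and $\eps$ by $E\delta\eps$ reduces the theorem
to the case $E=\delta=1$, which we assume from now on. With
$\theta=\arctan t$, we choose
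\[
\Phi_1=\begin{pmatrix}\sin(\theta/2)\\-\cos(\theta/2)\end{pmatrix},\qquad
\Phi_2=\begin{pmatrix}\cos(\theta/2)\\ \sin(\theta/2)\end{pmatrix}.
\]
Then $\Phi_1'=f\Phi_2$ and $\Phi_2'=-f\Phi_1$, where $f(t)=1/(2(1+t^2))$.
In terms of $q(t)=(1+it)^{-1}$, we have
\begin{equation}\label{fq}
4f=q+\bar q,\qquad 2f=q\,\bar q,\qquad q'=-i\,q^2 .
\end{equation}
Hence $|f^{(k)}|\le\frac12\,k!\,|q|^{k+1}$, and so $|f^{(k)}|\le k!\,f$ for
all $k\ge0$.

If $\phi=e^{it/(2\eps)}(A\Phi_1+B\Phi_2)$ with scalar functions $A$ and $B$,
then
\begin{equation}\label{action}
i\eps\,\phi'-H\phi\ =\ e^{it/(2\eps)}\Big(i\eps\,(A'-fB)\,\Phi_1
+\big(i\eps\,(B'+fA)-B\big)\,\Phi_2\Big).
\end{equation}
Solving order by order in $\eps$ leads to $a_0=1$, $b_0=0$, and
\begin{equation}\label{rec}
b_{n+1}=i\,(b_n'+f\,a_n),\qquad
a_{n+1}(t)=\int_{-\infty}^t f\,b_{n+1}\,ds\qquad(n\ge0).
\end{equation}
By induction, each $b_n$ and each of its derivatives is $O(f)$. In
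particular, $b_n\to0$ and $a_n$ has finite limits as $t\to\pm\infty$.

For $n\ge1$, we define
\[
\phi_n\ =\ e^{it/(2\eps)}\sum_{j=0}^{n-1}\eps^j\,(a_j\Phi_1+b_j\Phi_2).
\]
When we insert this in (\ref{action}), all terms but one cancel:
\begin{equation}\label{residual}
i\eps\,\phi_n'-H\phi_n\ =\ \eps^n\,e^{it/(2\eps)}\,b_n\,\Phi_2 .
\end{equation}

The upper level is handled by symmetry. The antilinear isometry
$K(z_1,z_2)=(-\bar z_2,\bar z_1)$ of $\mathbb C^2$ satisfies
\[
K^2=-1,\qquad \bra z,Kz\ket=0,\qquad K\Phi_1=\Phi_2,\qquad K\Phi_2=-\Phi_1 .
\]
It anticommutes with $i\eps\,\partial_t$ and with $H(t)$, so it maps
solutions of (\ref{SE}) to solutions.

\section{Analysis of the Linear Recurrence}\label{recurrence}

We write $\|\cdot\|_1$ and $\|\cdot\|_\infty$ for the norms of $L^1(\R)$ and
$L^\infty(\R)$. The letter $C$ denotes constants that do not depend on $t$,
on $\eps$, or on any index. The key estimate is the following.

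\begin{prop}\label{late}
Let $\displaystyle c_n=(n-1)!\,\prod_{j=1}^{n-1}\Big(1-\frac1{16j^2}\Big)$.
For all $n\ge2$ and $k\ge0$,
\[
b_n\ =\ \frac{i\,c_n}{4}\,\big(q^n+(-1)^{n-1}\,\bar q^{\,n}\big)+R_n,
\qquad\text{with}\qquad \|R_n^{(k)}\|_1\ \le\ C\,(n+k-2)!\,.
\]
\end{prop}

The proof uses two elementary facts. The first is
\begin{equation}\label{moments}
\int_\R|t|^j\,|q|^n\,dt\ \le\ C\,n^{-(j+1)/2}
\qquad(0\le j\le3,\quad n\ge j+2).
\end{equation}
For $n\ge6$, this follows by scaling from Bernoulli's inequality
$(1+t^2)^{n/2}\ge(1+nt^2/6)^3$. The finitely many other integrals converge.
The second is a product estimate.

\begin{lem}\label{product}
For smooth $v$ and $k\ge0$,
\begin{equation}\label{leibniz}
\|(fv)^{(k)}\|_1\ \le\ k!\,\sum_{l=0}^k\frac{\|f\,v^{(l)}\|_1}{l!}.
\end{equation}
In particular, if $n\ge2$ and $\|fv^{(l)}\|_1\le M\,(n+l-2)!$ for all
$l\ge1$, then
\[
\|(fv)^{(k)}\|_1\ \le\ k!\,\|fv\|_1+M\,\frac{(n+k-1)!}{n-1}.
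\]
The term $k!\,\|fv\|_1$ can be dropped if the hypothesis also holds for
$l=0$.
\end{lem}

\begin{proof}
The Leibniz rule and $|f^{(k-l)}|\le(k-l)!\,f$ give (\ref{leibniz}). The
rest follows from the identity
$k!\sum_{l=0}^k(n+l-2)!/l!=(n+k-1)!/(n-1)$, which holds by induction on $k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{late}]
{\bf The leading pole.}\quad
Let $Lu=u'+f\int_{-\infty}^tfu\,ds$. By (\ref{rec}),
$b_1=if=\frac i4(q+\bar q)$ and $b_{n+1}=iLb_n$ for $n\ge1$. Since $L$ is
linear and commutes with complex conjugation,
\[
b_n=\frac i4\,\big(u_n+(-1)^{n-1}\,\bar u_n\big),\qquad
\text{where}\quad u_n=(iL)^{n-1}q .
\]
We write $u_n=c_nq^n+r_n$, so that $r_1=0$. It suffices to bound
\[
\rho_{n,k}=\frac{\|r_n^{(k)}\|_1}{(n+k-2)!}
\]
uniformly for $n\ge2$ and $k\ge0$. We set $\rho_n=\sup_k\rho_{n,k}$.

Let $p_n=\frac12\,c_nq^{n-1}$. From (\ref{fq}) we obtain
\begin{equation}\label{split}
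f\,c_nq^n\ =\ \tfrac14\,c_nq^{n+1}+f\,p_n .
\end{equation}
Since $\int_{-\infty}^tq^{n+1}ds=i\,q^n/n$, it follows that
\[
\int_{-\infty}^tfu_n\,ds\ =\ \frac{i\,c_n}{4n}\,q^n+w_n,\qquad
\text{where}\quad w_n=\int_{-\infty}^tf\,(p_n+r_n)\,ds .
\]
Thus $u_{n+1}=n\,c_nq^{n+1}+i\,r_n'-\frac1{4n}f\,c_nq^n+ifw_n$. We apply
(\ref{split}) once more. The coefficient of $q^{n+1}$ becomes
$(n-\frac1{16n})\,c_n=c_{n+1}$, and we are left with
\begin{equation}\label{rrec}
r_{n+1}\ =\ i\,r_n'\ -\ \frac{f\,p_n}{4n}\ +\ i\,f\,w_n\qquad(n\ge1).
\end{equation}

\noindent{\bf The remainder.}\quad
For $n=1$, this reads $r_2=-f/8+ifw_1$, where $w_1$ is bounded and
$w_1'=f/2$. For $l\ge1$, (\ref{moments}) gives
\[
\|fw_1^{(l)}\|_1\ \le\ C\,(l-1)!\,\|q^{l+2}\|_1\ \le\ C\,l!\,l^{-3/2}.
\]
So $\|r_2^{(k)}\|_1\le C\,k!$ by (\ref{leibniz}), and $\rho_2$ is finite.

Now let $n\ge2$, and suppose $\rho_n$ is finite. Since $0<c_n\le(n-1)!$, we
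have $|p_n^{(l)}|\le n\,(n+l-2)!\,|q|^{n-1}$. By (\ref{moments}) and
$f\le1$,
\[
\|f\,p_n^{(l)}\|_1\le C\sqrt n\,(n+l-2)!,\qquad
\|f\,r_n^{(l)}\|_1\le\rho_n\,(n+l-2)!\qquad(l\ge0).
\]
With $d_n=(\sqrt n+\rho_n)/n$, Lemma \ref{product} therefore yields
\begin{equation}\label{first}
\|(fp_n)^{(k)}\|_1+\|(fr_n)^{(k)}\|_1\ \le\ C\,d_n\,(n+k-1)!\,.
\end{equation}
Because $w_n'=fp_n+fr_n$, this implies
$\|fw_n^{(l)}\|_1\le C\,d_n\,(n+l-2)!$ for $l\ge1$, and
$\|fw_n\|_1\le\|f\|_1\|w_n'\|_1\le C\,d_n\,(n-1)!$. A second application of
the lemma gives
\begin{equation}\label{second}
\|(fw_n)^{(k)}\|_1\ \le\ C\,d_n\left(k!\,(n-1)!+\frac{(n+k-1)!}{n-1}\right).
\end{equation}
For $k\ge1$, we have $k!\,(n-1)!\le(n+k-1)!/n$. Inserting (\ref{first}) and
(\ref{second}) in (\ref{rrec}), we find
\[
\rho_{n+1,k}\ \le\ \rho_{n,k+1}+C\,d_n/n\quad(k\ge1),\qquad\quad
\rho_{n+1,0}\ \le\ \rho_{n,1}+C\,d_n .
\]
In particular, every $\rho_n$ is finite.

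We iterate these inequalities down to $n=2$. Each step raises $k$, so the
weaker one is used at most once, at the first step. As $\sum j^{-3/2}$
converges, there is a constant $C_1$ such that
\[
\rho_{n+1}\ \le\ \rho_2+C\,d_n+C\sum_{j=2}^{n-1}\frac{d_j}{j}
\ \le\ C_1\left(1+\frac{\rho_n}{n}+\sum_{j=2}^{n-1}\frac{\rho_j}{j^2}\right).
\]
Fix $N\ge2$ with $C_1(N^{-1}+\sum_{j\ge N}j^{-2})\le1/2$. For $n\ge N$, we
then have $\rho_{n+1}\le C_2+\frac12\max_{2\le j\le n}\rho_j$, with $C_2$
independent of $n$. Hence $\rho_n\le\max\{2C_2,\rho_2,\dots,\rho_N\}$ for
all $n\ge2$.
\end{proof}

Since $\|R_n^{(k)}\|_\infty\le\|R_n^{(k+1)}\|_1$ and $b_1=if$, the
proposition implies
\begin{equation}\label{crude}
\|b_n\|_1+\|b_n\|_\infty\ \le\ C\,(n-1)!,\qquad
\|b_n'\|_\infty\ \le\ C\,n!\qquad(n\ge1).
\end{equation}
Also, Euler's product $\sin(\pi z)=\pi z\prod_{j\ge1}(1-z^2/j^2)$ at $z=1/4$
gives
\begin{equation}\label{euler}
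c_n\ =\ \frac{2\sqrt2}{\pi}\,(n-1)!\,\big(1+O(1/n)\big).
\end{equation}

\section{Truncation at the Least Term}\label{truncation}

Let $\eps\le1/6$, and write $1/\eps=m+\sigma$, with $m$ an integer and
$0\le\sigma<1$. The optimal adiabatic states are
\begin{equation}\label{chi}
\chi_1\ =\ \phi_m\ =\ e^{it/(2\eps)}\,(A\,\Phi_1+B\,\Phi_2),
\qquad\quad \chi_2\ =\ K\chi_1 ,
\end{equation}
where from now on $A=\sum_{j<m}\eps^ja_j$ and $B=\sum_{j<m}\eps^jb_j$. (For
general $E$ and $\delta$, they are evaluated at $\eps/(E\delta)$ and
$t/\delta$.)

Stirling's formula and
$(m\eps)^m=(1+\sigma/m)^{-m}=e^{-\sigma}(1+O(\eps))$ show that
\begin{equation}\label{stirling}
\eps^m\,(m-1)!\ =\ \sqrt{2\pi}\ \tau\,\big(1+O(\eps)\big).
\end{equation}
By (\ref{residual}) and (\ref{crude}), and then by applying $K$, we
conclude that
\begin{equation}\label{approx}
i\eps\,\chi_j'-H\chi_j\ =\ O(\tau)\qquad(j=1,2).
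\end{equation}

\section{Two Oscillatory Integrals}\label{integrals}

\begin{lem}\label{gauss}
Uniformly for $t\in\R$,
\[
\int_{-\infty}^te^{is/\eps}\,q^m\,ds\ =\ \sqrt{2\pi\eps}\ S(t)+O(\eps),
\qquad
\int_{-\infty}^te^{is/\eps}\,\bar q^{\,m}\,ds\ =\ O(\eps).
\]
\end{lem}

\begin{proof}
We argue as in the usual proof of the central limit theorem. The functions
$x=e^{is}q(s)$ and $y=e^{-s^2/2}$ are bounded, and both equal
$1-s^2/2+O(s^3)$ near $0$. So $|x-y|\le C|s|^3$ on $\R$. Moreover,
$y\le|x|=|q|$, since $e^{s^2}\ge1+s^2$. Thus
\begin{align*}
\big|e^{is/\eps}q^m-e^{-s^2/(2\eps)}\big|\
&\le\ |e^{i\sigma s}-y^\sigma|\,|x|^m+|x^m-y^m|\\
&\le\ (|s|+s^2)\,|q|^m+C\,m\,|s|^3\,|q|^{m-1}.
\end{align*}
By (\ref{moments}), the right side has $L^1$ norm $O(\eps)$. The first
formula follows, because
$\int_{-\infty}^te^{-s^2/(2\eps)}ds=\sqrt{2\pi\eps}\,S(t)$.

The conjugate of the same estimate shows that the second integral equals
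\[
\int_{-\infty}^te^{2is/\eps}\,e^{-s^2/(2\eps)}\,ds+O(\eps).
\]
The Gaussian has maximum $1$ and total variation $2$, so one integration by
parts bounds the last integral by $3\eps/2$.
\end{proof}

\section{Proof of the Theorem}\label{proof}

Let $U(t,s)$ be the unitary propagator of (\ref{SE}). By (\ref{residual}),
the derivative of $U(0,t)\phi_1(t)$ has norm $f(t)$, which is integrable.
Hence there is a normalized solution $\Psi_1$ with $\Psi_1-\phi_1\to0$ as
$t\to-\infty$. Put $\Psi_2=K\Psi_1$. These two solutions form an orthonormal
basis at every time.

For each $n$, we also have $\Psi_1-\phi_n\to0$ as $t\to-\infty$. We
differentiate $\bra\Psi_j,\phi_n\ket$, use (\ref{residual}), and integrate
from $-\infty$ to obtain
\begin{equation}\label{duhamel}
\phi_n(t)\ =\ \Psi_1(t)\ -\ i\,\eps^{n-1}\sum_{j=1}^2\Psi_j(t)
\int_{-\infty}^te^{is/(2\eps)}\,b_n\,\bra\Psi_j,\Phi_2\ket\,ds .
\end{equation}

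We use this formula twice. With $n=2$, it gives the adiabatic theorem,
$\Psi_1=e^{it/(2\eps)}\Phi_1+O(\eps)$. Applying $K$ gives
$\Psi_2=e^{-it/(2\eps)}\Phi_2+O(\eps)$. So, uniformly in time,
\[
\bra\Psi_1,\Phi_2\ket=O(\eps),\qquad
\bra\Psi_2,\Phi_2\ket=e^{it/(2\eps)}+O(\eps).
\]
We substitute these in (\ref{duhamel}) with $n=m$. The errors contribute
$O(\eps^m\|b_m\|_1)=O(\tau)$, so
\[
\chi_1\ =\ \Psi_1+\left(-i\,\eps^{m-1}\int_{-\infty}^te^{is/\eps}\,b_m\,ds
\right)\Psi_2+O(\tau).
\]
By Proposition \ref{late} and Lemma \ref{gauss}, the coefficient of $\Psi_2$
is
\[
\tfrac14\,\eps^{m-1}c_m\,\big(\sqrt{2\pi\eps}\ S(t)+O(\eps)\big)
+O\big(\eps^{m-1}(m-2)!\big).
\]
By (\ref{euler}) and (\ref{stirling}), the last term is $O(\tau)$, and
$\frac14\eps^{m-1}c_m=(\pi\eps)^{-1/2}e^{-1/\eps}(1+O(\eps))$. With
$\kappa=\sqrt2\,e^{-1/\eps}S(t)$, we have therefore proved the first of the
relations
\begin{equation}\label{rotation}
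\chi_1\ =\ \Psi_1+\kappa\,\Psi_2+O(\tau),\qquad
\chi_2\ =\ \Psi_2-\kappa\,\Psi_1+O(\tau).
\end{equation}
The second follows by applying $K$. Since $\kappa^2=O(\tau)$, solving for
$\Psi_1$ and $\Psi_2$ gives part 2) of the theorem.

For part 1), we already have (\ref{approx}), and $\chi_2=K\chi_1$ is
orthogonal to $\chi_1$. From (\ref{rotation}), $\|\chi_j\|=1+O(\tau)$.
Finally, $|\bra\Phi_j,\chi_j\ket|=|A|$ and $\|\chi_j\|^2=|A|^2+|B|^2$. As
$t\to\pm\infty$, $B$ tends to zero and $A$ converges, so the limits of $|A|$
equal $1+O(\tau)$. This proves Theorem \ref{main}.\qed

\section{The States of Hagedorn and Joye}\label{compare}

Let $\sum_{j\ge1}\eps^jg_j$ be the quotient of the formal series
$\sum\eps^jb_j$ by $\sum\eps^ja_j$. By (\ref{rec}), it is the unique formal
solution of the Riccati equation $g=i\eps\,(g'+f+fg^2)$. The optimal states
of \cite{HJ} are, in our notation,
\[
\psi_1\ =\ e^{it/(2\eps)}\,e^{\int_{-\infty}^tfG\,ds}\,(\Phi_1+G\,\Phi_2),
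\qquad\psi_2=K\psi_1,\qquad
\text{where}\quad G=\sum_{j=1}^{m-1}\eps^jg_j .
\]

\begin{prop}\label{same}
Uniformly in $t$, $\psi_j=\chi_j+O(\tau)$, and Theorem \ref{main} holds with
$\psi_j$ in place of $\chi_j$.
\end{prop}

\begin{proof}
We use the submultiplicative norm
$\|h\|_*=\|h\|_\infty+\eps\,\|h'\|_\infty$. By (\ref{rec}) and
(\ref{crude}), $\|a_n\|_*+\|b_n\|_*\le C\,(n-1)!$ for $1\le n<m$. We also
need
\begin{equation}\label{conv}
\sum_{j=1}^{n-1}(j-1)!\,(n-j-1)!\ \le\ 3\,(n-2)!\qquad(n\ge2),
\end{equation}
which holds because each term other than the first and last is at most
$(n-3)!$.

Since $g_n=b_n-\sum_{j=1}^{n-1}a_jg_{n-j}$, the numbers
$\gamma_n=\|g_n\|_*/(n-1)!$ satisfy $\gamma_1\le C$ and
\[
\gamma_n\ \le\ C+\frac{3C}{n-1}\,\max_{j<n}\gamma_j\qquad(2\le n<m).
\]
The factor $3C/(n-1)$ is at most $1/2$ from some fixed $n$ on, so these
numbers are bounded independently of $\eps$.

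The sequence $\lambda_j=\eps^j(j-1)!$ decreases for $1\le j\le m$. Hence
$\sum_{j<m}\lambda_j\le\eps+m\eps^2$, and $\|A-1\|_*+\|B\|_*=O(\eps)$. In
$AG-B$, all terms of order less than $m$ cancel. By (\ref{conv}) and
(\ref{stirling}),
\[
\|AG-B\|_*\ \le\ C\sum_{\substack{1\le j,k<m\\ j+k\ge m}}\lambda_j\lambda_k
\ \le\ C\,m\sum_{j=1}^{m-1}\lambda_j\lambda_{m-j}
\ \le\ 3C\,m\,\eps^m\,(m-2)!\ =\ O(\tau).
\]
So $\eta=G-B/A$ satisfies $\|\eta\|_*=O(\tau)$ for small $\eps$.

From $A'=fB$ and $A(-\infty)=1$, we get $A=\exp\int_{-\infty}^tfB/A\,ds$.
Therefore
\[
\psi_1\ =\ e^{it/(2\eps)}\,e^{\int_{-\infty}^tf\eta\,ds}\,
\big(A\,\Phi_1+(B+A\eta)\,\Phi_2\big).
\]
The coefficients of $e^{it/(2\eps)}\Phi_1$ and $e^{it/(2\eps)}\Phi_2$ here
differ from $A$ and $B$ by $O(\tau)$ in the norm $\|\cdot\|_*$, and the first
has limits at $\pm\infty$. By (\ref{action}), both $\psi_1-\chi_1$ and
$(i\eps\,\partial_t-H)(\psi_1-\chi_1)$ are $O(\tau)$. Applying $K$ gives the
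same for $\psi_2-\chi_2$, and $\psi_2$ is orthogonal to $\psi_1$. Every
assertion of the theorem thus carries over.
\end{proof}

\begin{thebibliography}{9}

\bibitem{B} M.~V.~Berry, Histories of adiabatic quantum transitions.
{\it Proc. R. Soc. Lond. A} {\bf 429} (1990), 61--72.

\bibitem{BL} M.~V.~Berry and R.~Lim, Universal transition prefactors derived
by superadiabatic renormalization. {\it J. Phys. A} {\bf 26} (1993),
4737--4747.

\bibitem{BT1} V.~Betz and S.~Teufel, Precise coupling terms in adiabatic
quantum evolution. {\it Ann. Henri Poincar\'e} {\bf 6} (2005), 217--246.
arXiv:math-ph/0404021.

\bibitem{BT2} V.~Betz and S.~Teufel, Precise coupling terms in adiabatic
quantum evolution: the generic case. {\it Commun. Math. Phys.} {\bf 260}
(2005), 481--509. arXiv:math-ph/0411083.

\bibitem{HJ} G.~A.~Hagedorn and A.~Joye, Time development of exponentially
small non--adiabatic transitions. {\it Commun. Math. Phys.} {\bf 250}
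(2004), 393--413. arXiv:math-ph/0309012.

\bibitem{HJ2} G.~A.~Hagedorn and A.~Joye, Recent results on non--adiabatic
transitions in quantum mechanics (2005). arXiv:math-ph/0511067.

\bibitem{J} A.~Joye, Non--trivial prefactors in adiabatic transition
probabilities induced by high order complex degeneracies. {\it J. Phys. A}
{\bf 26} (1993), 6517--6540.

\bibitem{JP} A.~Joye and C.-E.~Pfister, Superadiabatic evolution and
adiabatic transition probability between two nondegenerate levels isolated
in the spectrum. {\it J. Math. Phys.} {\bf 34} (1993), 454--479.

\bibitem{N} G.~Nenciu, Linear adiabatic theory. Exponential estimates.
{\it Commun. Math. Phys.} {\bf 152} (1993), 479--496.

\end{thebibliography}

\end{document}
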